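\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\topic}[1]{\par\smallskip\noindent$\bullet$\ \ \textit{#1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Magnetic ground energy on wedges]{A short proof of the continuity of the magnetic ground energy on wedges}
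\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Neumann Laplacian with a constant magnetic field on an infinite wedge. A theorem of Popoff states that its ground energy depends continuously on the field and on the opening. We derive this theorem directly from the Rayleigh quotient, by means of one Gaussian integral and one shear. The argument has no case distinction. It gives an explicit Lipschitz estimate, valid for all fields and all openings, the flat one included. We also give a short independent proof of Popoff's comparison between the wedge and its faces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}

\topic{Semiclassical origin}
On a bounded three-dimensional domain with corners, the lowest Neumann eigenvalue of $(-ih\nabla-\bA)^2$ is governed, as $h\to0$, by operators with constant magnetic field on the tangent cones of the domain (see \cite{BDP}). Along an edge these cones are wedges, and both the field and the opening change from point to point. One therefore needs to know how the ground energy of a wedge responds to these two parameters.

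\topic{Ground energies}
Let $\Omega\subset\R^3$ be a nonempty open set and let $\bA\in L^\infty_{\rm loc}(\R^3,\R^3)$. We write $\nabla_{\bA}:=\nabla-i\bA$ and
$$H^1_{\bA}(\Omega):=\{u\in L^2(\Omega):\ \nabla_{\bA}u\in L^2(\Omega)\}\subset H^1_{\rm loc}(\Omega).$$
The magnetic Neumann Laplacian is the operator associated with the form $\|\nabla_{\bA}u\|^2$ on this space. Here and below, $\|\cdot\|$ is the $L^2$ norm. The bottom of its spectrum is
\begin{equation}\label{D:lambda}
\lambda(\bA,\Omega):=\inf_{0\neq u\in H^1_{\bA}(\Omega)}\frac{\|\nabla_{\bA}u\|^2}{\|u\|^2}.
\end{equation}
For a constant field $\bB=(b_1,b_2,b_3)\in\R^3$ we set $E(\bB,\Omega):=\lambda(\bA,\Omega)$, where $\bA$ is linear and $\curl\bA=\bB$. Two such potentials differ by a gradient, so the choice does not matter.

\topic{Wedges}
For $\alpha\in(0,2\pi)$, the sector and the wedge of opening $\alpha$ are
\begin{equation}\label{D:wedge}
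\cS_\alpha:=\{(x_1,x_2)\in\R^2:\ x_1>|x_2|\cot\tfrac\alpha2\},\qquad \cW_\alpha:=\cS_\alpha\times\R.
\end{equation}
In polar coordinates $(r,\psi)$ the sector is $\{r>0,\ |\psi|<\frac\alpha2\}$. The one formula \eqref{D:wedge} describes the convex wedges, the half-space $\cW_\pi$ and the non-convex wedges.

\subsection{Problem and results}

\topic{Continuity}
The main result of Popoff's article \cite[Theorem 4.5]{Po13} is that $(\bB,\alpha)\mapsto E(\bB,\cW_\alpha)$ is continuous on $\dS^2\times(0,2\pi)$. Ordinary perturbation theory does not give this: a small change of the parameters produces an unbounded change of the potential, and it changes the form domain. Our purpose is to give an elementary proof, which yields more:
\begin{equation}\label{E:main}
|E(\bB,\cW_\alpha)-E(\bB',\cW_{\alpha'})|\leq|\bB-\bB'|+2\left|\cot\tfrac\alpha2-\cot\tfrac{\alpha'}2\right|
\end{equation}
for all $\bB,\bB'\in\dS^2$ and all $\alpha,\alpha'\in(0,2\pi)$.

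There are two steps. First, on any open set, adding to the potential a term $f\nabla g$ moves the ground energy by at most $\|\nabla f\|_\infty\|\nabla g\|_\infty$, however large $f$ is. Second, a change of the field adds such a term, and so does the shear which changes the opening.

\topic{Comparison with the faces}
Let $\alpha\neq\pi$. Near a point off the edge, $\cW_\alpha$ coincides with $\R^3$ or with one of the half-spaces $\Pi_\alpha^\pm:=\{x_1>\pm x_2\cot\frac\alpha2\}$. As in \cite{Po13} we set
$$E^*(\bB,\cW_\alpha):=\min\{E(\bB,\Pi_\alpha^+),\,E(\bB,\Pi_\alpha^-),\,E(\bB,\R^3)\}.$$
A second result of Popoff \cite[Theorem 3.6]{Po13} is that
\begin{equation}\label{E:comp}
E(\bB,\cW_\alpha)\leq E^*(\bB,\cW_\alpha),
\end{equation}
and that strict inequality produces a state localized near the edge. Our proof of \eqref{E:main} makes no use of this. Since the two theorems are applied together, we include a short proof of the second one as well.

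\subsection{State of the art}

\topic{On wedges}
The right-angled wedge was studied by Pan \cite{Pan}. For a field parallel to the edge the problem is two-dimensional and was studied by Bonnaillie \cite{Bon}. In that case Kachmar and Sundqvist \cite{KS} have recently shown that \eqref{E:comp} is strict for every $\alpha<\pi$.

In \cite{Po13}, continuity comes at the end of a spectral analysis of the operator. The wedge is reduced to a family of operators on the sector. Their essential spectra are determined for outgoing, tangent and ingoing fields, and their ground energies are studied for large Fourier parameter. This gives eigenfunctions when \eqref{E:comp} is strict. Uniform Agmon estimates allow them to be used as trial functions for nearby parameters, and the case of equality is treated separately, with the help of the known continuity for half-spaces. The journal version \cite{Po15} improves the conclusion to H\"older continuity, and to Lipschitz continuity where \eqref{E:comp} is strict. For applications, see \cite{BDP,BDPR15}.

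None of these steps is needed for \eqref{E:main}. The estimate also removes the strictness assumption from the Lipschitz result of \cite{Po15}.

\topic{On the method}
The device of multiplying a trial function by the translates of a second function, and averaging over the translations, is due to Lieb \cite{Lieb}. Colbois, L\'ena, Provenzano and Savo \cite[Theorem 2.1]{CLPS} used an average of Landau states to bound the first Neumann eigenvalue of a planar domain by the field strength. The second inequality of Corollary \ref{C:field} is the counterpart of their bound.

In the absence of a boundary, the Lipschitz dependence of spectral edges on a constant field is known from the work of Bellissard \cite{Bel} and Cornean \cite{Cor}. The argument closest to ours is that of Cornean and Purice \cite{CP}, for integral operators on $\R^d$. They average over magnetic translates of a cut-off function and observe that the first order error cancels when the perturbing field is constant. For a general bounded perturbing field their estimate has an additional logarithm.

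The field created by our shear has a jump in general. What we add to these ideas is that the cancellation is exact for every potential $f\nabla g$, provided the Landau states are written in the variables $f$ and $g$. We have not found this in the literature.

\subsection{Organization of the article}
Section \ref{S:field} contains the averaging lemma and settles the dependence on the field. Section \ref{S:cont} deals with the opening and completes the proof of \eqref{E:main}. Section \ref{S:faces}, which is independent of the previous two, concerns \eqref{E:comp}.

\section{From one potential to another}\label{S:field}

Throughout this section $\Omega$ is an arbitrary nonempty open subset of $\R^3$.

\subsection{A Gaussian average}

\begin{lem}\label{L:key}
Let $\bA\in L^\infty_{\rm loc}(\R^3,\R^3)$ and let $f,g:\R^3\to\R$ be Lipschitz functions, not necessarily bounded. Then
$$|\lambda(\bA+f\nabla g,\Omega)-\lambda(\bA,\Omega)|\leq\|\nabla f\|_\infty\|\nabla g\|_\infty.$$
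\end{lem}

\begin{proof}
Put $\bA':=\bA+f\nabla g$. The Gaussian $\chi(z):=\pi^{-1/4}e^{-z^2/2}$ satisfies $\chi'=-z\chi$ and
\begin{equation}\label{E:moments}
\int_\R\chi^2\dd z=1,\qquad\int_\R z\chi^2\dd z=0,\qquad\int_\R z^2\chi^2\dd z=\tfrac12.
\end{equation}
For $u\in H^1_{\bA}(\Omega)$ and $y\in\R$, define
$$u_y:=e^{iyg}\,\chi(f-y)\,u.$$
The product rule gives
\begin{equation}\label{E:product}
\nabla_{\bA'}u_y=e^{iyg}\,\chi(f-y)\,\big(\nabla_{\bA}u-(f-y)(\nabla f+i\nabla g)\,u\big).
\end{equation}
Since $\chi$ and $z\chi$ are bounded, $u_y\in H^1_{\bA'}(\Omega)$. Fix a point of $\Omega$, take squared moduli and integrate in $y$. By \eqref{E:moments} the mixed term disappears, and almost everywhere in $\Omega$
$$\int_\R|u_y|^2\dd y=|u|^2,\qquad\int_\R|\nabla_{\bA'}u_y|^2\dd y=|\nabla_{\bA}u|^2+\tfrac12\big(|\nabla f|^2+|\nabla g|^2\big)|u|^2.$$
For each $y$ we have $\lambda(\bA',\Omega)\|u_y\|^2\leq\|\nabla_{\bA'}u_y\|^2$. We integrate this in $y$, use Tonelli's theorem, and take the infimum over normalized $u$:
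$$\lambda(\bA',\Omega)\leq\lambda(\bA,\Omega)+\tfrac12\big(\|\nabla f\|_\infty^2+\|\nabla g\|_\infty^2\big).$$
Replacing $(f,g)$ by $(cf,g/c)$ leaves $\bA'$ unchanged, and the infimum of the last term over $c>0$ is $\|\nabla f\|_\infty\|\nabla g\|_\infty$. Finally, $\bA=\bA'+(-f)\nabla g$, so the two potentials can be exchanged.
\end{proof}

\subsection{Dependence on the field}

\begin{cor}\label{C:field}
For all $\bB,\bB'\in\R^3$,
$$|E(\bB,\Omega)-E(\bB',\Omega)|\leq|\bB-\bB'|\qquad\mbox{and}\qquad E(\bB,\Omega)\leq|\bB|.$$
\end{cor}

\begin{proof}
Write $\bB'-\bB=\bp\times\bq$ with $\bp\perp\bq$, so that $|\bp||\bq|=|\bB-\bB'|$. If $f(x)=\bp\cdot x$ and $g(x)=\bq\cdot x$, then $f\nabla g$ is linear and its curl is $\bp\times\bq$. Lemma \ref{L:key} gives the first inequality. The trial functions $e^{-\epsilon|x|}$ show that $0\leq E(0,\Omega)\leq\epsilon^2$ for every $\epsilon>0$. Hence the second inequality is the case $\bB'=0$ of the first.
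\end{proof}

\section{Continuity}\label{S:cont}

It remains to vary the opening. From now on $\bB\in\dS^2$, and we use the same gauge as \cite{Po13}:
\begin{equation}\label{D:A}
\bA(x)=(A_1,A_2,A_3)(x):=(0,\ b_3x_1,\ b_1x_2-b_2x_1).
\end{equation}

\subsection{Shearing the wedge}

\begin{lem}\label{L:shear}
Let $\alpha,\alpha'\in(0,2\pi)$ and $\kappa:=\cot\frac{\alpha'}2-\cot\frac\alpha2$. Then
$$E(\bB,\cW_\alpha)\leq E(\bB,\cW_{\alpha'})+2|\kappa|+\kappa^2.$$
\end{lem}

\begin{proof}
The shear $F(x):=(x_1+\kappa|x_2|,\,x_2,\,x_3)$ is bi-Lipschitz and preserves Lebesgue measure. By \eqref{D:wedge} it maps $\cW_\alpha$ onto $\cW_{\alpha'}$. By \eqref{D:A},
$$\bA\circ F=\bA+f\nabla g\qquad\mbox{with}\quad f(x):=\kappa|x_2|,\quad g(x):=b_3x_2-b_2x_3.$$
Since $\|\nabla f\|_\infty=|\kappa|$ and $\|\nabla g\|_\infty\leq1$, Lemma \ref{L:key} gives
\begin{equation}\label{E:shear1}
E(\bB,\cW_\alpha)\leq\lambda(\bA\circ F,\cW_\alpha)+|\kappa|.
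\end{equation}
Let $v\in H^1_{\bA}(\cW_{\alpha'})$ and $\bw=(w_1,w_2,w_3):=(\nabla_{\bA}v)\circ F$. A bi-Lipschitz change of variables preserves $H^1_{\rm loc}$, and the chain rule holds almost everywhere \cite[Theorem 2.2.2]{Zie}. As $A_1=0$, we have $(\partial_1v)\circ F=w_1$, and therefore
$$\nabla_{\bA\circ F}(v\circ F)=\bw+w_1\nabla f=\big(w_1,\ w_2+\kappa\sgn(x_2)w_1,\ w_3\big).$$
The squared length of this vector is at most $(1+|\kappa|+\kappa^2)|\bw|^2$, because $2|w_1||w_2|\leq|\bw|^2$. Moreover $\|v\circ F\|=\|v\|$ and $\|\bw\|=\|\nabla_{\bA}v\|$. Using $v\circ F$ as a trial function in \eqref{D:lambda} we obtain
\begin{equation}\label{E:shear2}
\lambda(\bA\circ F,\cW_\alpha)\leq(1+|\kappa|+\kappa^2)\,E(\bB,\cW_{\alpha'}).
\end{equation}
The lemma follows from \eqref{E:shear1}, \eqref{E:shear2} and the bound $E(\bB,\cW_{\alpha'})\leq1$ of Corollary \ref{C:field}.
\end{proof}

\subsection{Main result}

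\begin{theo}\label{T:main}
For all $\bB,\bB'\in\dS^2$ and all $\alpha,\alpha'\in(0,2\pi)$,
$$|E(\bB,\cW_\alpha)-E(\bB',\cW_{\alpha'})|\leq|\bB-\bB'|+2\left|\cot\tfrac\alpha2-\cot\tfrac{\alpha'}2\right|.$$
In particular, $(\bB,\alpha)\mapsto E(\bB,\cW_\alpha)$ is locally Lipschitz, hence continuous, on $\dS^2\times(0,2\pi)$.
\end{theo}

\begin{proof}
The map $\alpha\mapsto\cot\frac\alpha2$ is a diffeomorphism from $(0,2\pi)$ onto $\R$. Cut the interval between $\cot\frac\alpha2$ and $\cot\frac{\alpha'}2$, of length $|\kappa|$, into $n$ equal parts. Lemma \ref{L:shear}, applied to each part in both directions, gives
$$|E(\bB,\cW_\alpha)-E(\bB,\cW_{\alpha'})|\leq2|\kappa|+\kappa^2/n.$$
Let $n\to\infty$, and then pass from $\bB$ to $\bB'$ by Corollary \ref{C:field}.
\end{proof}

\begin{rem}
Lipschitz continuity cannot be improved to differentiability. For $\bB_\theta=(\sin\theta,\cos\theta,0)$ it is known that $E(\bB_\theta,\cW_\pi)=\Theta_0+c|\theta|+o(\theta)$ as $\theta\to0$, where $\Theta_0$ is the de Gennes constant and $c>0$ (see \cite{HM,BDPR12}).
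\end{rem}

\begin{rem}
The proof applies to all sets $\Omega_h:=\{x_1>h(x_2,x_3)\}$ with $h$ Lipschitz, and in particular to cones of this form. To compare $\Omega_h$ with $\Omega_k$, take $f:=k-h$ and $F(x):=(x_1+f(x_2,x_3),x_2,x_3)$ in the proof of Lemma \ref{L:shear}. Since $\partial_1f=0$, the estimates \eqref{E:shear1} and \eqref{E:shear2} hold with $\|\nabla f\|_\infty$ in place of $|\kappa|$. Subdividing the segment from $h$ to $k$, we get for $\bB,\bB'\in\dS^2$
$$|E(\bB,\Omega_h)-E(\bB',\Omega_k)|\leq|\bB-\bB'|+2\|\nabla(h-k)\|_\infty.$$
\end{rem}

\section{Link with the faces}\label{S:faces}

We now turn to \cite[Theorem 3.6]{Po13}. The tools are classical and already appear there: magnetic translations, the IMS formula and Agmon weights. The proof becomes shorter because we minimize over the function and the Fourier parameter at the same time, so that the direction of the field plays no role. We fix $\bB\in\dS^2$ and $\alpha\in(0,2\pi)\setminus\{\pi\}$, and we write $E$ and $E^*$ for $E(\bB,\cW_\alpha)$ and $E^*(\bB,\cW_\alpha)$.

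\subsection{The reduced forms}
The potential \eqref{D:A} does not depend on $x_3$. For a nonempty open set $\omega\subset\R^2$ and $\tau\in\R$, let
$$D^\tau u:=\big(\partial_1u,\ (\partial_2-iA_2)u,\ i(\tau-A_3)u\big),\qquad\cQ^\tau(u):=\|D^\tau u\|^2.$$
This form is closed on $\cD(\omega):=\{u\in L^2(\omega):D^\tau u\in L^2(\omega)\}$, a space which does not depend on $\tau$. The band function $s(\omega;\tau)$ is the infimum of $\cQ^\tau(u)$ over the normalized $u\in\cD(\omega)$. We have
\begin{equation}\label{E:fiber}
E(\bB,\omega\times\R)=\inf_{\tau\in\R}s(\omega;\tau).
\end{equation}
Indeed, Plancherel's theorem in $x_3$ gives ``$\geq$'', and the trial functions $e^{i\tau x_3-\epsilon|x_3|}u(x_1,x_2)$ with $\epsilon\to0$ give ``$\leq$''.

The following estimate is a variant of \cite[Lemma 3.3]{Po13}.

\begin{lem}\label{L:IMS}
There is a bounded function $U\geq0$ on $\cS_\alpha$, tending to $0$ at infinity, such that
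$$\forall\tau\in\R,\ \forall u\in\cD(\cS_\alpha),\qquad\cQ^\tau(u)\geq\int_{\cS_\alpha}(E^*-U)|u|^2.$$
\end{lem}

\begin{proof}
Fix $0<\eta<\min\{\frac\alpha2,\pi-\frac\alpha2\}$. Choose smooth real functions with $\zeta_0^2+\zeta_+^2+\zeta_-^2=1$ on $\overline{\cS_\alpha}$ such that $\zeta_0=1$ for $r\leq1$ and $\zeta_0=0$ for $r\geq2$, while $\zeta_\pm$ vanishes for $\pm\psi\leq-\eta$ and depends only on $\psi$ for $r\geq2$. Write $\Pi_\alpha^\pm=\omega^\pm\times\R$, so that $\omega^\pm=\{\frac\alpha2-\pi<\pm\psi<\frac\alpha2\}$. By the choice of $\eta$, the function $\zeta_\pm u$, extended by zero, belongs to $\cD(\omega^\pm)$. Hence $\cQ^\tau(\zeta_\pm u)\geq E^*\|\zeta_\pm u\|^2$ by \eqref{E:fiber}. Since $\sum_j\zeta_j\nabla\zeta_j=0$, expanding the squares gives the IMS formula
$$\cQ^\tau(u)=\sum_j\cQ^\tau(\zeta_ju)-\sum_j\|u\nabla\zeta_j\|^2.$$
We may therefore take $U:=E^*\zeta_0^2+\sum_j|\nabla\zeta_j|^2$, which is $O(r^{-2})$ at infinity.
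\end{proof}

\subsection{Comparison and states localized near the edge}

\begin{theo}\label{T:comp}
We have $E\leq E^*$. If $E<E^*$, there exists $\tau^{\rm c}\in\R$ such that $s(\cS_\alpha;\tau^{\rm c})=E$, and the operator associated with $\cQ^{\tau^{\rm c}}$ on $\cS_\alpha$ has an eigenfunction $u$ with eigenvalue $E$. Moreover $e^{\nu r}u\in\cD(\cS_\alpha)$ whenever $0<\nu<\sqrt{E^*-E}$.
\end{theo}

\begin{proof}
{\sc Comparison.} Let $\Pi=\Pi_\alpha^\pm$ and $\be=(\cot\frac\alpha2,\pm1,0)$, or let $\Pi=\R^3$ and $\be=(1,0,0)$. By \eqref{D:wedge}, the sets $\cW_\alpha-n\be$ and $\Pi$ coincide inside any given ball when $n$ is large. Thus, if $v\in H^1_{\bA}(\Pi)$ is nonzero with bounded support, then for large $n$ the function
$$x\mapsto e^{i\bA(n\be)\cdot x}\,v(x-n\be),$$
extended by zero, belongs to $H^1_{\bA}(\cW_\alpha)$. Since $\bA$ is linear, it has the same Rayleigh quotient as $v$. Functions with bounded support are dense in $H^1_{\bA}(\Pi)$, by truncation. Hence $E\leq E(\bB,\Pi)$ for the three choices of $\Pi$.

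\smallskip\noindent{\sc Existence.} Assume $E<E^*$. By \eqref{E:fiber}, the forms $q^\tau(v):=\cQ^\tau(v)-E\|v\|^2$ are nonnegative on $\cD(\cS_\alpha)$. For every $\delta\in(0,E^*-E)$, Lemma \ref{L:IMS} gives $C,R>0$ such that, with $K:=\cS_\alpha\cap\{r<R\}$,
\begin{equation}\label{E:coercive}
\forall\tau\in\R,\ \forall v\in\cD(\cS_\alpha),\qquad\delta\|v\|^2\leq q^\tau(v)+C\|v\|^2_{L^2(K)}.
\end{equation}
By \eqref{E:fiber} we can choose $\tau_n$ and normalized $u_n$ with $q^{\tau_n}(u_n)\to0$. Then \eqref{E:coercive} implies $\liminf\|u_n\|_{L^2(K)}>0$. Since $\|(\tau_n-A_3)u_n\|$ is bounded and $A_3$ is bounded on $K$, the sequence $(\tau_n)$ is bounded. We may assume that $\tau_n\to\tau^{\rm c}$. As $\|D^{\tau_n}u_n-D^{\tau^{\rm c}}u_n\|=|\tau_n-\tau^{\rm c}|$, we get $q^{\tau^{\rm c}}(u_n)\to0$, and so $s(\cS_\alpha;\tau^{\rm c})=E$.

A subsequence of $(u_n)$ converges weakly in $\cD(\cS_\alpha)$ to some $u$. By Rellich's theorem it converges strongly in $L^2(K)$, so $u\neq0$. The form $q^{\tau^{\rm c}}$ is nonnegative and continuous on $\cD(\cS_\alpha)$, hence weakly lower semicontinuous. Therefore $q^{\tau^{\rm c}}(u)=0$. Thus $u$ minimizes the Rayleigh quotient and is an eigenfunction with eigenvalue $E$.

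\smallskip\noindent{\sc Decay.} Take $\delta\in(\nu^2,E^*-E)$ in \eqref{E:coercive}, and let $\Phi:=\nu\min\{r,N\}$ with $N>0$. Testing the eigenvalue equation against $e^{2\Phi}u$ and taking real parts, we obtain Agmon's identity \cite{Ag}
$$q^{\tau^{\rm c}}(e^\Phi u)=\|e^\Phi u\nabla\Phi\|^2.$$
The right-hand side is at most $\nu^2\|e^\Phi u\|^2$, so \eqref{E:coercive} gives $(\delta-\nu^2)\|e^\Phi u\|^2\leq Ce^{2\nu R}\|u\|^2$. Hence $\|e^\Phi u\|$ and $\cQ^{\tau^{\rm c}}(e^\Phi u)$ are bounded independently of $N$. We let $N\to\infty$ and apply Fatou's lemma.
\end{proof}

\end{document}
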